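\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Field}{\Bbbk}
\newcommand{\T}{\mathcal T}
\newcommand{\bool}{\mathcal B}
\newcommand{\true}{\mathtt T}
\newcommand{\false}{\mathtt F}
\newcommand{\Mf}{\mathcal M_{\mathrm{fin}}}
\newcommand{\ev}[2]{#1\langle#2\rangle}
\newcommand{\pr}[2]{\langle#1,#2\rangle}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\sz}[1]{\lVert#1\rVert}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cp}{\mathrm{copy}}
\newcommand{\trunc}{{\upharpoonright}}
\newcommand{\vip}[1]{\textbf{#1}}

\begin{document}
\title{Totality modulo $2^n$, full completeness for linear logic.}
\author{Claude}
\date{Autonomous unpublished manuscript}
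\institute{}
\maketitle

\begin{abstract}
Tasson's \emph{algebraic totality} selects, in the finiteness space of a formula, the vectors whose pairing with every total counter-vector equals $1$. It is complete for a barycentric calculus at first order boolean types. We show that adding congruence conditions to it gives exactly the proofs of linear logic. First, we reduce the pairing modulo an integer and replace the value $1$ by a set of residues. Second, we prove that an integer vector interprets a partial proof if and only if it passes all the resulting tests modulo the powers of $2$, or of any other fixed prime. Finally, we show that algebraic totality singles out the proofs among the partial proofs. The result covers the multiplicatives and their units, the binary additives and the exponentials, without MIX and without any uniformity condition. It also characterises the definable vectors of the boolean lambda-calculus at all types.
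\end{abstract}

\section*{Introduction}

A denotational model of linear logic (LL)~\cite{girard:ll} usually contains many elements that come from no proof. It is \emph{fully complete}~\cite{aj} when it contains none. A standard way of removing unwanted elements is to let them interact with elements of the dual formula and to constrain the outcome. For two subsets $u$ and $u'$ of a web, the constraints
\[
\sharp(u\cap u')\leq 1,\qquad \sharp(u\cap u')=1,\qquad \sharp(u\cap u')<\infty
\]
give respectively coherence spaces, Loader's totality spaces~\cite{loader} and Ehrhard's finiteness spaces~\cite{ehrhard:fs}. In a finiteness space, proofs are vectors and the pairing $\pr x{x'}=\sum_a x_ax'_a$ is a finite sum. Tasson~\cite{tasson} used this pairing to define \emph{algebraic totality}, through the orthogonality
\[
x\perp x'\iff \pr x{x'}=1 .
\]
She asked whether every total vector interprets a proof, barycentres of proofs being allowed. She obtained a positive answer at the boolean types $\bool^n\Rightarrow\bool$ (see also~\cite{hyvernat}), and left open the other types and the fragments of LL.

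This orthogonality alone cannot recognise proofs. It accepts the MIX rule and the non-sequential Gustave function, and over $\Q$ it accepts uncountably many vectors of $\oc\bool$. We show that the missing conditions are arithmetical. The interpretation of a proof has integer coordinates, so it can be reduced modulo any integer $\ell$. Every set $P\subseteq\Z/\ell$ defines an orthogonality
\[
x\perp_P x'\iff \pr x{x'}\in P,
\]
which is \emph{focused} in the sense of Hyland and Schalk~\cite{hs}. We call a vector \emph{total modulo $\ell$} when it is accepted by all the sets $P$ that contain $0$. A \emph{partial proof} is a proof in which some branches are abandoned and interpreted by $0$. For every prime $p$ and every finitary integer vector $x$, we prove (Th.~\ref{th:main}):
\[
\begin{array}{rcl}
x\text{ interprets a partial proof}&\iff& x\text{ is total modulo every }p^n;\\[2pt]
x\text{ interprets a proof}&\iff&\text{moreover, $x$ is algebraically total.}
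\end{array}
\]
The first equivalence holds for all propositional formul\ae. The second one holds for those without additive units, and this restriction is necessary. Each of the three conditions on $x$ has its own role. The congruences force $x$ to be produced by rules applied one after the other. Finiteness forces this process to stop. Algebraic totality forbids abandoned branches.

Full completeness has mostly been studied for multiplicative linear logic, by means of uniform families in totality spaces~\cite{loader}, vector spaces~\cite{bs}, Chu spaces~\cite{dhpp} or glued categories~\cite{ss}. The recent totality model of~\cite{tah} is also multiplicative, and its authors ask about exponentials. Additives are addressed in~\cite{am,bhs}, and Melli\`es~\cite{mellies} reached the exponentials with asynchronous games. Bucciarelli and Ehrhard~\cite{be} obtained a weak form of denotational completeness from phase semantics.

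The closest work is Girard's denotational completeness~\cite{girard:dc}, from which we take the idea of letting $P$ vary. Girard attributes the incompleteness of coherence spaces to the one-point web of $\bot$, and replaces this space by an arbitrary commutative $\parr$-monoid. Streicher~\cite{streicher} characterises proofs by Kripke predicates, which are indexed by contexts. Here the spaces and the interpretation of proofs are the usual ones, $\bot$ keeps its one-point web, nothing is indexed by contexts, and each $P$ is a \emph{finite set of residues}. The difficulty is that such a set holds finitely much information, so it cannot encode the whole syntax. We show that it can encode the syntax up to any given precision, and that the errors do not accumulate along the connectives. The final induction follows Okada's argument for phase semantics~\cite{okada}.

\vip{Outline.} Section~\ref{sec:fs} recalls finiteness spaces and defines totality with respect to a focus. Section~\ref{sec:der} presents cut-free proofs as power series and establishes the roles of finiteness and of algebraic totality. Section~\ref{sec:comp} builds the finite foci, proves the theorem, and discusses its consequences and its limits.

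\section{Finiteness spaces and totality}\label{sec:fs}

{\bf Notations:} $\Field$ is a field of characteristic $0$, and $R$ is one of the rings $\Field$, $\Z$ and $\Z/\ell$. The set of finite multisets over $u$ is $\Mf(u)$. Formul\ae\ are given by
\[
A,B::= X\mid X^\bot\mid 1\mid 0\mid A\otimes B\mid A\oplus B\mid \oc A\mid \bot\mid\top\mid A\parr B\mid A\with B\mid\wn A ,
\]
with the usual De Morgan negation. The connectives $1,0,\otimes,\oplus,\oc$ are \emph{positive} and their duals are \emph{negative}. A \vip{proof} is a proof in the sequent calculus of LL~\cite{girard:ll}, with cuts and without MIX. A \vip{partial proof} may also use the rule \emph{zero}, which concludes any sequent from no premise.

\subsection{Finiteness spaces over a ring}

We recall the model of~\cite{ehrhard:fs}. Call two subsets of a countable set orthogonal when their intersection is finite. A \vip{finiteness space} $A$ is a countable \vip{web} $|A|$ with a family of \vip{finitary} subsets that is equal to its double orthogonal. The subsets orthogonal to all finitary ones are \vip{antifinitary}. They are the finitary subsets of $A^\bot$, which has the same web.

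Each variable $X$ is interpreted by a fixed finiteness space with a non-empty web. The choice is arbitrary, and one point is enough. We identify this web with an initial segment of $\{1,2,\dots\}$. The other webs are $|1|=\{*\}$, $|0|=\emptyset$ and
\[
|A\otimes B|=|A|\times|B|,\qquad |A_1\oplus A_2|=\{i.a\mid a\in|A_i|\},\qquad |\oc A|=\Mf(|A|).
\]
The finitary subsets of the last three spaces are the subsets of $u\times v$, of $u\sqcup v$ and of $\Mf(u)$ respectively, with $u$ and $v$ finitary. Negative connectives are defined by duality.

Let $\ev RA$ be the set of families $x\in R^{|A|}$ with finitary support, and let $e_a$ denote the basis vectors. For $x\in\ev RA$ and $x'\in\ev R{A^\bot}$, the sum $\pr x{x'}=\sum_ax_ax'_a$ is finite. We use the injections $\iota_i:\ev R{A_i}\to\ev R{A_1\oplus A_2}$ and the vectors
\[
(x\otimes y)_{(a,b)}=x_ay_b,\qquad (x^\oc)_{[a_1,\dots,a_n]}=x_{a_1}\cdots x_{a_n}.
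\]

A partial proof $\pi$ of $\vdash A_1,\dots,A_n$ is interpreted by a vector $\sem\pi$ of $\ev\Z{A_1\parr\dots\parr A_n}$ with coordinates in $\N$. We write $\pi(x_1,\dots,x_n)$ for its pairing with $x_1\otimes\dots\otimes x_n$, where $x_i\in\ev R{A_i^\bot}$. When the $i$-th argument is omitted, the result is a vector of $\ev R{A_i}$. The interpretation satisfies the equations of Fig.~\ref{fig:ll}, which determine it over $\Q$. They remain true over $\Z/\ell$, because a vector modulo $\ell$ lifts to an integer vector with the same support.

\begin{figure}[ht]
\[
\begin{array}{ll@{\qquad}ll}
\text{axiom}&\pi(y,y')=\pr y{y'}&\text{cut}&\pi(\bar x,\bar x')=\pr{\rho(\bar x)}{\sigma(\bar x')}\\
1&\pi=1&\bot&\pi(\bar x,1)=\rho(\bar x)\\
\otimes&\pi(\bar x,\bar x')=\rho(\bar x)\otimes\sigma(\bar x')&\parr&\pi(\bar x,y\otimes y')=\rho(\bar x,y,y')\\
\oplus_i&\pi(\bar x)=\iota_i\,\rho(\bar x)&\with&\pi(\bar x,\iota_iy)=\rho_i(\bar x,y)\\
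\text{prom.}&\pi(\bar x^\oc)=\rho(\bar x^\oc)^\oc&\text{der.}&\pi(\bar x,y^\oc)=\rho(\bar x,y)\\
\text{weak.}&\pi(\bar x,y^\oc)=\rho(\bar x)&\text{contr.}&\pi(\bar x,y^\oc)=\rho(\bar x,y^\oc,y^\oc)\\
\top,\ \text{zero}&\pi=0
\end{array}
\]
\caption{Interpretation of $\pi$ from its premises $\rho,\sigma,\rho_i$. The lists $\bar x,\bar x'$ are the arguments for the contexts.}\label{fig:ll}
\end{figure}

\subsection{Totality with respect to a focus}

\begin{definition}
A \vip{focus} is a subset $P$ of $R$. The \vip{polar} of $S\subseteq\ev RA$ is
\[
S^\bullet=\{x'\in\ev R{A^\bot}\mid\forall x\in S,\ \pr x{x'}\in P\}.
\]
A \vip{candidate} is a set $S$ such that $S=S^{\bullet\bullet}$. A \vip{valuation} chooses a candidate $\T(X)\subseteq\ev RX$ for each variable. It is extended to all formul\ae\ by $\T(A^\bot)=\T(A)^\bullet$ and
\[
\begin{array}{c}
\T(1)=\{1\}^{\bullet\bullet},\qquad \T(0)=\emptyset^{\bullet\bullet},\qquad \T(\oc A)=\{x^\oc\mid x\in\T(A)\}^{\bullet\bullet},\\[3pt]
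\T(A\otimes B)=\{x\otimes y\mid x\in\T(A),\ y\in\T(B)\}^{\bullet\bullet},\\[3pt]
\T(A_1\oplus A_2)=\bigl(\iota_1\T(A_1)\cup\iota_2\T(A_2)\bigr)^{\bullet\bullet}.
\end{array}
\]
The vectors under these double polars are called \vip{generators}.
\end{definition}

As usual, $S\subseteq S^{\bullet\bullet}$ and every polar is a candidate.

\begin{definition}
A vector $x\in\ev\Z A$ is \vip{algebraically total} if it lies in $\T(A)$ for $R=\Field$, the focus $\{1\}$ and every valuation. It is \vip{total modulo $\ell$} if its reduction lies in $\T(A)$ for $R=\Z/\ell$, every focus containing $0$ and every valuation.
\end{definition}

For formul\ae\ without additive units, the first notion is that of~\cite{tasson}.

\begin{example}\label{ex:basic}
\emph{Booleans.} We have $\T(\bot)=P$ and $\T(\bot\with\bot)=P\times P$. Hence, for $\bool=1\oplus1$,
\[
\T(\bool)=\{(\alpha,\beta)\mid \alpha P+\beta P\subseteq P\}.
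\]
The vector $(1,1)$ is rejected by the focus $\{0,1\}\subseteq\Z/4$.\\
\emph{MIX.} The vector $1\in\ev\Z{1\parr1}$ lies in $\T(1\parr1)$ iff $P$ is closed under products. It is algebraically total, but it is rejected by $\{0,2\}\subseteq\Z/8$.
\end{example}

The next statement is an instance of the theory of~\cite{hs}. We give the direct argument.

\begin{proposition}[Soundness]\label{prop:sound}
The interpretation of a proof of $\vdash A$ lies in $\T(A)$ for every focus and every valuation. The same holds for partial proofs when $0\in P$.
\end{proposition}
\begin{proof}
We show by induction on a proof $\pi$ of $\vdash A_1,\dots,A_n$ that $\pi(x_1,\dots,x_n)\in P$ whenever $x_i\in\T(A_i^\bot)$ for all $i$. This amounts to saying that omitting the $i$-th argument gives a vector of $\T(A_i)$. When $A_i^\bot$ is positive, $\T(A_i)$ is the polar of the generators of $\T(A_i^\bot)$. So $x_i$ may be restricted to generators, and this can be done for several arguments, one after the other.

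The rules for $\bot,\top,\parr,\with$ and $\wn$ then follow from Fig.~\ref{fig:ll}, by restricting the last argument. The rules for $1,\otimes,\oplus$ return generators. So does promotion, once its context is restricted to generators. Axiom and cut follow from $\T(A^\bot)=\T(A)^\bullet$, and zero from $0\in P$.\qed
\end{proof}

\section{Derivations and their series}\label{sec:der}

\subsection{A dyadic calculus}

We use the dyadic sequents $\vdash\Theta;\Gamma$ of Andreoli~\cite{andreoli}. Here $\Gamma=A_1,\dots,A_n$ is a list of formul\ae, which may be permuted, and $\Theta$ is a finite set of \vip{variables}. Each variable $y$ has a formula $B$, written $y{:}B$, and stands for $\wn B$. It comes with a family $\xi_y=(\xi_{y,b})_{b\in|B|}$ of indeterminates.

A \vip{derivation} is a finite tree built with the rules of Fig.~\ref{fig:der}, up to renaming of the variables bound by the rule $\wn$. Its interpretation gives, for each $\gamma\in|A_1|\times\dots\times|A_n|$, a formal series $\sem\pi_\gamma$ with coefficients in $\N$, in the indeterminates of $\Theta$. When $\Gamma$ is empty there is a single series $\sem\pi$.

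\begin{figure}[ht]
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
&\text{premises}&\text{conclusion}&\text{interpretation}\\\hline
\text{zero}&&\Theta;\Gamma&\sem\pi_\gamma=0\\
\text{axiom}&&\Theta;X^\bot,X&\sem\pi_{a,b}=1\text{ if }a=b,\text{ else }0\\
1&&\Theta;1&\sem\pi_*=1\\
\bot&\Theta;\Gamma&\Theta;\Gamma,\bot&\sem\pi_{\gamma,*}=\sem\rho_\gamma\\
\parr&\Theta;\Gamma,A,B&\Theta;\Gamma,A\parr B&\sem\pi_{\gamma,(a,b)}=\sem\rho_{\gamma,a,b}\\
\otimes&\Theta;\Gamma,A\quad\Theta;\Gamma',B&\Theta;\Gamma,\Gamma',A\otimes B&\sem\pi_{\gamma,\gamma',(a,b)}=\sem\rho_{\gamma,a}\sem\sigma_{\gamma',b}\\
\oplus_i&\Theta;\Gamma,A_i&\Theta;\Gamma,A_1\oplus A_2&\sem\pi_{\gamma,j.a}=\sem\rho_{\gamma,a}\text{ if }j=i,\text{ else }0\\
\with&\Theta;\Gamma,A_1\quad\Theta;\Gamma,A_2&\Theta;\Gamma,A_1\with A_2&\sem\pi_{\gamma,i.a}=\sem{\rho_i}_{\gamma,a}\\
\oc&\Theta;A&\Theta;\oc A&\sem\pi_{[a_1,\dots,a_n]}=\sem\rho_{a_1}\cdots\sem\rho_{a_n}\\
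\wn&\Theta,y{:}B;\Gamma&\Theta;\Gamma,\wn B&\sem\pi_{\gamma,\mu}=\text{coeff.\ of }\xi_y^\mu\text{ in }\sem\rho_\gamma\\
\cp_y&\Theta,y{:}B;\Gamma,B&\Theta,y{:}B;\Gamma&\sem\pi_\gamma=\sum_b\xi_{y,b}\sem\rho_{\gamma,b}
\end{array}
\]
\caption{Derivations and their series.}\label{fig:der}
\end{figure}

A derivation of $\vdash\Theta;\Gamma$ abbreviates a partial proof of $\vdash\wn\Theta,\Gamma$, which is a proof if zero is not used. Indeed, insert weakenings at the leaves and contractions after $\otimes$. Read $\cp$ as a dereliction followed by a contraction, $\oc$ as a promotion, and $\wn$ as no rule at all. By Fig.~\ref{fig:ll}, substituting finitely supported vectors for the $\xi_y$ amounts to applying this partial proof to their promotions. So the coefficients of the series are the coordinates of its interpretation.

Unused variables may be added to $\Theta$ without changing the series. Conversely, let $\pi\setminus y$ be obtained by replacing with zero the subderivations that end with $\cp_y$, and erasing $y$. Its series are those of $\pi$ with $\xi_y$ set to $0$.

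\subsection{Truncation and linearisation}

The \vip{size} of a point of a web is defined by $\sz a=a$ for $a\in|X|$, by $\sz *=1$, and by
\[
\sz{(a,b)}=2+\sz a+\sz b,\quad \sz{i.a}=1+\sz a,\quad \sz{[a_1,\dots,a_n]}=1+\sum_i(1+\sz{a_i}).
\]
A web has finitely many points of each size. The indeterminate $\xi_{y,b}$ has \vip{weight} $1+\sz b$, and the weight $\wt m$ of a monomial $m$ is the sum of the weights of its factors.

A \vip{position} of a sequent is a pair $(m,\gamma)$, and its weight is $\wt m+\sum_j\sz{\gamma_j}$. It \vip{occurs} in $\pi$ if $m$ has a non-zero coefficient in $\sem\pi_\gamma$. Its \vip{degree} in $y$ is the total degree of $m$ in $\xi_y$. We write $\pi\equiv_N\pi'$ when $\pi$ and $\pi'$ have the same coefficients at all positions of weight $<N$.

The rules act on weights as follows. The rules $\bot,\oplus,\with,\wn,\cp$ add $1$ and the rule $\parr$ adds $2$. The rule $\otimes$ adds $2$ to the sum of two weights. The rule $\oc$ combines positions of weights $w_1,\dots,w_n$ into a position of weight $1+\sum_i(1+w_i)$. Since coefficients are in $\N$, no cancellation takes place.

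\begin{lemma}[Truncation]\label{lem:trunc}
Let $\pi\trunc N$ be obtained by replacing with zero every subderivation at depth $N$. Then $\pi\trunc N\equiv_N\pi$, and $\sem{\pi\trunc N}\leq\sem\pi$ coefficientwise. A sequent has finitely many derivations of height $\leq N$, each with fewer than $2^N$ copy rules.
\end{lemma}
\begin{proof}
A coefficient of weight $w$ in a conclusion is a polynomial over $\N$ in coefficients of weight $<w$ of the premises. The first two claims follow by induction on $N$. Finally, a sequent is the conclusion of finitely many rule instances, each with at most two premises.\qed
\end{proof}

The next lemma turns a variable that appears to be used once, at a given precision, into a linear formula. No precision is lost.

\begin{lemma}[Linearisation]\label{lem:lin}
Let $\pi$ be a derivation of $\vdash\Theta,y{:}B;\Gamma$. Assume that every position of weight $<N$ occurring in $\pi$ has degree $1$ in $y$. Then there is a derivation $\pi'$ of $\vdash\Theta;\Gamma,B$ such that $\cp_y(\pi')\equiv_N\pi$.
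\end{lemma}
\begin{proof}
We use an induction on $\pi$, for all $N$. If no position of weight $<N$ occurs in $\pi$, we take zero for $\pi'$. This covers the rule zero. It also covers the axiom and the rules $1$ and $\oc$, whose lightest occurring position has degree $0$; for $\oc$, this position is $(1,[\,])$.

Suppose that the last rule is $\bot,\parr,\oplus,\with,\wn$ or the copy of another variable. It adds a constant $s$ to weights and preserves degrees in $y$. So its premises satisfy the hypothesis with $N-s$. We apply the induction hypothesis to them, and then the same rule, which commutes with $\cp_y$ in the interpretation.

If $\pi=\cp_y(\rho)$, the positions of weight $<N-1$ occurring in $\rho$ have degree $0$. Hence $\rho\setminus y\equiv_{N-1}\rho$, and we take $\pi'=\rho\setminus y$.

Suppose finally that the last rule is $\otimes$, with premises $\rho$ and $\sigma$. Choose occurring positions of least weights $\alpha$ in $\rho$ and $\beta$ in $\sigma$. We may assume $\alpha+\beta+2<N$, since otherwise we are in the first case. Their degrees then add up to $1$; say that they are $1$ in $\rho$ and $0$ in $\sigma$. Combining these two positions with the other ones, we find that
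\begin{itemize}
\item the positions of weight $<N-2-\beta$ occurring in $\rho$ have degree $1$;
\item the positions of weight $<N-2-\alpha$ occurring in $\sigma$ have degree $0$.
\end{itemize}
So $\sigma\setminus y\equiv_{N-2-\alpha}\sigma$, and by induction there is $\rho'$ with $\cp_y(\rho')\equiv_{N-2-\beta}\rho$. All the positions occurring in $\rho$ have weight $\geq\alpha$, so replacing $\sigma$ by $\sigma\setminus y$ does not change $\pi$ below weight $N$. All those occurring in $\sigma\setminus y$ have weight $\geq\beta$, so we can next replace $\rho$ by $\cp_y(\rho')$. We take for $\pi'$ the rule $\otimes$ applied to $\rho'$ and $\sigma\setminus y$.\qed
\end{proof}

\subsection{What finiteness and algebraic totality detect}

Sizes of points are known to measure proofs~\cite{carvalho}. We use this idea with the points that open each box at most once. The set $U(A)\subseteq|A|$ of \vip{thin} points is $\{1\}$ for $X$ and $X^\bot$, and the whole web for the units. It is $U(A)\times U(B)$ for $A\otimes B$ and $A\parr B$, it is $U(A)\sqcup U(B)$ for $A\oplus B$ and $A\with B$, and
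\[
U(\wn A)=\Mf(U(A)),\qquad U(\oc A)=\{[\,]\}\cup\{[a]\mid a\in U(A)\}.
\]

The set $U(A)$ is antifinitary, by induction on $A$. For a negative connective, it has one of the forms that define the finitary subsets of $A^\bot$. For a positive one, its intersection with $u\times v$, $u\sqcup v$ or $\Mf(u)$ is finite, because $u$ and $v$ contain finitely many thin points.

A derivation is \vip{reduced} if zero is used only as the whole derivation, as the premise of a rule $\oc$, or as exactly one of the two premises of a rule $\with$. In any other place, a zero premise gives a null conclusion, which can be replaced by zero. So every derivation has the same interpretation as a reduced one.

\begin{proposition}[Termination]\label{prop:term}
Let $x\in\ev\Z A$. Assume that, for every $N$, some derivation $\pi_N$ of $\vdash\emptyset;A$ agrees with $x$ at all points of size $<N$. Then $x$ interprets a derivation.
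\end{proposition}
\begin{proof}
Call a position thin when all the points in it, including the indices of its indeterminates, are thin. The \emph{mass} of a derivation is the sum, over the thin positions, of the coefficient multiplied by $2^{\text{weight}}$. If the premises have masses $w$ and $w'$, the conclusion has mass
\[
\begin{array}{c|c|c|c|c|c|c|c}
\ \text{zero}\ &\ \text{axiom}\ &\ 1\ &\ \bot,\oplus,\wn,\cp\ &\ \parr\ &\otimes&\with&\oc\\\hline
0&4&2&2w&\ 4w\ &\ 4ww'\ &\ 2(w+w')\ &\ 2+4w
\end{array}
\]
By induction, a reduced derivation other than zero has a finite positive mass, which exceeds the mass of each premise. So the height of a reduced derivation is at most its mass.

Fix $h$. By Lem.~\ref{lem:trunc}, infinitely many $\pi_N$ have the same truncation $\sigma_h=\pi_N\trunc h$. Given a point $a$, choose one of them with $N>\sz a$. We get $\sem{\sigma_h}_a\leq x_a$, with equality if $\sz a<h$. Now replace each $\sigma_h$ by a reduced derivation with the same interpretation. Its mass is at most $\sum_{a\in U(A)}2^{\sz a}x_a$, which is finite since $x$ is finitary. The heights are therefore bounded, and the same derivation is obtained for infinitely many $h$. Its interpretation is $x$.\qed
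\end{proof}

\begin{proposition}[Absence of zero]\label{prop:zero}
Let $A$ have no additive unit, and let $\pi$ be a derivation of $\vdash\emptyset;A$. If $\sem\pi$ is algebraically total, then $\pi$ does not use zero.
\end{proposition}
\begin{proof}
For $B$ without additive units, define $h_B\in\ev\Field{B^\bot}$, with support in $U(B)$, by
\[
\begin{array}{c}
h_X=h_{X^\bot}=e_1,\qquad h_1=h_\bot=1,\qquad h_{B\otimes C}=h_{B\parr C}=h_B\otimes h_C,\\[3pt]
h_{B\oplus C}=(h_B,h_C),\qquad h_{B\with C}=\tfrac12(h_B,h_C),\\[3pt]
h_{\wn B}=h_B^\oc,\qquad h_{\oc B}=\sum_b(h_B)_b\,e_{[b]}.
\end{array}
\]
Take the focus $\{1\}$ and the valuation $\T(X)=\{e_1\}^\bullet$. Then $h_B\in\T(B^\bot)$, by induction on $B$. This is clear for $X$ and $X^\bot$. If $B$ is positive, $h_B$ takes the value $1$ on the generators of $\T(B)$. If $B$ is negative, $h_B$ is a generator of $\T(B^\bot)$ or the midpoint of two generators, and polars for the focus $\{1\}$ are closed under midpoints.

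For a subderivation $\rho$ of $\pi$, substitute $h_B$ for $\xi_y$ for each variable $y{:}B$, and pair each formula $C$ of $\Gamma$ with $h_C$. This gives a number $\nu(\rho)$. By Fig.~\ref{fig:der}, it is $0$ for zero, and $1$ for the axiom and the rule $1$. The rules with one premise preserve it, the rule $\otimes$ takes a product, and the rule $\with$ takes a mean. Hence $\nu(\pi)$ is a rational number in $[0,1]$, which equals $1$ only if zero is not used. Totality gives $\nu(\pi)=\pr{\sem\pi}{h_A}=1$.\qed
\end{proof}

\section{Completeness}\label{sec:comp}

\begin{theorem}[Completeness]\label{th:main}
Let $p$ be a prime, $A$ a formula and $x\in\ev\Z A$.
\begin{enumerate}
\item The vector $x$ interprets a partial proof of $\vdash A$ iff it is total modulo $p^n$ for every $n\geq1$.
\item Suppose that $A$ has no additive unit. Then $x$ interprets a proof of $\vdash A$ iff it is algebraically total and total modulo $p^n$ for every $n\geq1$.
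\end{enumerate}
\end{theorem}

After Section~\ref{sec:der}, it remains to deduce the hypothesis of Prop.~\ref{prop:term} from the congruences. We evaluate derivations on integer test vectors, chosen so that the weight of a monomial becomes its order of divisibility by a large power $t$ of $p$. The focus is the set of the values obtained modulo $t^N$.

\subsection{A finite focus}\label{sec:focus}

Fix $A$ and $N\geq3$. Let $\mathcal S$ be the finite set of the subformul\ae\ of $A$ and of their negations. Let $d_0$ bound the number of monomials of weight $<N$ in the indeterminates of any two variables with formul\ae\ in $\mathcal S$. For each $B\in\mathcal S$, we take $(d_0+1)(2^N+2)$ variables of formula $B$, called \vip{names}. Let $\Theta_0$ be the set of all names.

For a derivation $\sigma$ of $\vdash\Theta_0;\emptyset$, the terms of weight $<N$ of $\sem\sigma$ form a polynomial. Let $\mathcal Q$ be the set of these polynomials. It contains $0$. By Lem.~\ref{lem:trunc}, it is finite and \emph{each of its members involves fewer than $2^N$ names}.

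The \vip{order} $\ord q$ of a polynomial is the least weight of its monomials, with $\ord0=\infty$. Let $\mathcal E$ be the finite set made of
\begin{itemize}
\item the coefficients of the members of $\mathcal Q$, seen as polynomials in the indeterminates of one or two names;
\item the determinants of size $\leq d_0+1$ whose entries are members of $\mathcal Q$ or monomials of weight $<N$ in the indeterminates of $\Theta_0$.
\end{itemize}
Only indeterminates of weight $<N$ appear in $\mathcal E$. Choose integer values $\zeta_{c,a}$ for them so that, for every non-zero $q\in\mathcal E$, the homogeneous component of least weight of $q$ takes a non-zero value. Set $\zeta_{c,a}=0$ for the other indeterminates. Let $t>1$ be any power of $p$ that exceeds the absolute values of these non-zero numbers, and put
\[
z_{c,a}=t^{1+\sz a}\zeta_{c,a}.
\]
For every integer polynomial $q$, the number $q(z)$ is divisible by $t^j$ when $\ord q\geq j$. By the choice of $\zeta$ and $t$, the converse holds on $\mathcal E$:
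\begin{equation}\label{eq:generic}
\text{for }q\in\mathcal E\text{ and }j\in\N,\qquad t^j\text{ divides }q(z)\iff\ord q\geq j.
\end{equation}

We work over the ring $R=\Z/t^N$, with the focus
\[
P=\{q(z)\bmod t^N\mid q\in\mathcal Q\}.
\]
A name $c{:}B$ gives a \vip{test} $g_c=(z_{c,a})_a\in\ev R{B^\bot}$, whose support is finite. Let $G(B)$ be the set of the tests given by the names of formula $B$. Our valuation is $\T(X)=G(X)^\bullet$ for $X\in\mathcal S$, and is arbitrary on the other variables.

The \vip{value} $\val(\pi)$ of a derivation is obtained by substituting $g_c$ for $\xi_c$, for all names $c$. This makes sense because the monomials of weight $\geq N$ in these indeterminates are sent to $0$ in $R$. In particular, $P$ is the set of the values of the derivations of $\vdash\Theta_0;\emptyset$.

\subsection{Recognising derivations}

A series that sends every test into $P$ could do so by means of a different derivation for each test. The following lemma shows that one derivation accounts for all tests, at the cost of one digit in base $t$. We write $\Phi_m$ for the coefficient of $m$ in $\Phi$.

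\begin{lemma}[Interpolation]\label{lem:interp}
Let $\bar y$ be a list of one or two new variables with formul\ae\ in $\mathcal S$, and let $\Phi$ be a formal series over $R$ in $\xi_{\bar y}$. Assume that $\Phi(g_{\bar c})\in P$ for every list $\bar c$ of distinct names with the same formul\ae\ as $\bar y$. Then there is a derivation $\pi$ of $\vdash\Theta_0,\bar y;\emptyset$ such that, for every monomial $m$ in $\xi_{\bar y}$ of weight $<N-1$:
\begin{itemize}
\item[(a)] $\Phi_m\equiv\val(\pi)_m\pmod{t^{N-1-\wt m}}$;
\item[(b)] if $\Phi_m=0$, no monomial of $\sem\pi$ of weight $<N-1$ has $m$ as its part in $\xi_{\bar y}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m_1,\dots,m_d$ be the monomials in $\xi_{\bar y}$ of weight $<N$, so that $d\leq d_0$. Put $w_j=\wt m_j$ and $\delta=\sum_jw_j$, and lift $\Phi_{m_j}$ to $\varphi_j\in\Z$. For each list $\bar c$, the hypothesis gives a derivation $\sigma_{\bar c}$ whose polynomial $q_{\bar c}\in\mathcal Q$ satisfies
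\begin{equation}\label{eq:hyp}
q_{\bar c}(z)\equiv\sum_j\varphi_j\,m_j(z_{\bar c})\pmod{t^N}.
\end{equation}
Choose pairwise disjoint lists $\bar c_1,\dots,\bar c_d$. Together with the polynomials $q_{\bar c_i}$, they involve at most $d(2^N+2)$ names. So we can choose one more list $\bar c$ that avoids all these names.

Let $\Delta$ be the determinant of the matrix $(m_j(\xi_{\bar c_i}))_{i,j}$. It is homogeneous of weight $\delta$. It is not null, because distinct permutations contribute distinct monomials. Let $\Delta_j$ be the determinant obtained by replacing the $j$-th column with $(q_{\bar c_i})_i$. At the point $z$, the $l$-th column of the first matrix is divisible by $t^{w_l}$. So~\eqref{eq:hyp} and multilinearity give
\begin{equation}\label{eq:cramer}
\Delta_j(z)\equiv\Delta(z)\,\varphi_j\pmod{t^{\delta+N-w_j}}.
\end{equation}

Now consider the bordered determinant
\[
E=\det\begin{pmatrix}\bigl(m_j(\xi_{\bar c_i})\bigr)_{i,j}&\ (q_{\bar c_i})_i\\[2pt] \bigl(m_j(\xi_{\bar c})\bigr)_j&q_{\bar c}\end{pmatrix}
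=\Delta\,q_{\bar c}-\sum_j\Delta_j\,m_j(\xi_{\bar c}),
\]
which belongs to $\mathcal E$. Since $t^{w_j}$ divides $m_j(z_{\bar c})$ and $t^\delta$ divides $\Delta(z)$, the congruences~\eqref{eq:cramer} and~\eqref{eq:hyp} give
\[
E(z)\equiv\Delta(z)\Bigl(q_{\bar c}(z)-\sum_j\varphi_j\,m_j(z_{\bar c})\Bigr)\equiv0\pmod{t^{\delta+N}}.
\]
Hence $\ord E\geq\delta+N$, by~\eqref{eq:generic}.

Write $q_{\bar c}=\sum_jr_j\,m_j(\xi_{\bar c})$, where the $r_j\in\mathcal E$ do not involve $\bar c$. Then
\[
E=\sum_j(\Delta\,r_j-\Delta_j)\,m_j(\xi_{\bar c}).
\]
By the choice of $\bar c$, the polynomials $\Delta r_j-\Delta_j$ do not involve $\bar c$, so the terms of this sum cannot cancel each other. Therefore $\ord(\Delta r_j-\Delta_j)\geq\delta+N-w_j$. We evaluate at $z$ and use~\eqref{eq:cramer}:
\[
\Delta(z)\,\bigl(r_j(z)-\varphi_j\bigr)\equiv0\pmod{t^{\delta+N-w_j}}.
\]
By~\eqref{eq:generic}, $t^{\delta+1}$ does not divide $\Delta(z)$. As $t$ is a prime power, we conclude that
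\begin{equation}\label{eq:coef}
r_j(z)\equiv\varphi_j\pmod{t^{N-1-w_j}}.
\end{equation}

Let $\pi$ be $\sigma_{\bar c}$ with the copies of $\bar c$ turned into copies of $\bar y$. The coefficient of $m_j$ in $\sem\pi$ is $r_j$ plus terms of weight $\geq N-w_j$. So~\eqref{eq:coef} gives (a). If $\Phi_{m_j}=0$, then~\eqref{eq:coef} and~\eqref{eq:generic} give $\ord r_j\geq N-1-w_j$, which is (b).\qed
\end{proof}

For $B\in\mathcal S$ and $n\leq N$, let $D_n(B)$ be the set of the $x\in\ev RB$ for which some derivation $\pi$ of $\vdash\Theta_0;B$ satisfies
\[
x_a\equiv\val(\pi)_a\pmod{t^{n-\sz a}}\qquad\text{whenever }\sz a<n.
\]
These sets decrease when $n$ increases.

\begin{lemma}[Tests]\label{lem:tests}
The following hold for formul\ae\ of $\mathcal S$.
\begin{enumerate}
\item $D_{N-1}(B)\subseteq G(B)^\bullet\subseteq D_{N-2}(B)$.
\item $\{g\otimes g'\mid g\in G(B),\ g'\in G(C)\}^\bullet\subseteq D_{N-1}(B\parr C)$.
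\item $\{g^\oc\mid g\in G(B)\}^\bullet\subseteq D_{N-1}(\wn B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\pi$ witness that $x\in D_{N-1}(B)$, and let $c{:}B$ be a name. Since $t^{1+\sz a}$ divides $z_{c,a}$, we have $\pr x{g_c}=\val(\cp_c(\pi))\in P$.

Now let $x\in G(B)^\bullet$. Apply Lem.~\ref{lem:interp} to $\Phi=\sum_ax_a\xi_{y,a}$. By (b), the positions of weight $<N-1$ that occur in the resulting $\pi$ have degree $1$ in $y$. Lem.~\ref{lem:lin} gives $\pi'$ such that $\cp_y(\pi')\equiv_{N-1}\pi$. Property (a) only depends on the coefficients of weight $<N-1$, so it holds for $\cp_y(\pi')$. It reads $x_a\equiv\val(\pi')_a$ modulo $t^{N-2-\sz a}$.

2. Let $x$ be in this polar, and apply Lem.~\ref{lem:interp} to $\Phi=\sum x_{(a,b)}\xi_{y,a}\xi_{y',b}$. As above, there is $\pi'$ with $\cp_y(\pi')\equiv_{N-1}\pi$. The positions of weight $<N-2$ occurring in $\pi'$ have degree $1$ in $y'$, so there is $\pi''$ with $\cp_{y'}(\pi'')\equiv_{N-2}\pi'$. Then $\cp_y(\cp_{y'}(\pi''))\equiv_{N-1}\pi$. By (a), $x_{(a,b)}\equiv\val(\pi'')_{a,b}$ modulo $t$ to the power $N-3-\sz a-\sz b=N-1-\sz{(a,b)}$. We apply the rule $\parr$ to $\pi''$.

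3. Let $x$ be in this polar. Apply Lem.~\ref{lem:interp} to $\Phi=\sum_\mu x_\mu\xi_y^\mu$, and then the rule $\wn$ to $\pi$. Since $\sz\mu=1+\wt\xi_y^\mu$, we even get $x\in D_N(\wn B)$.\qed
\end{proof}

The digit lost in item 1 is recovered at the next connective, because each connective increases sizes.

\begin{lemma}[Adequacy]\label{lem:adequacy}
For every $B\in\mathcal S$, we have $\T(B)\subseteq G(B)^\bullet$.
\end{lemma}
\begin{proof}
First, if $x\in D_{N-2}(C)$ and $x'\in D_{N-2}(C')$, then
\begin{equation}\label{eq:constr}
x\otimes x',\quad \iota_1x,\quad\iota_2x',\quad (x,x'),\quad x^\oc\qquad\text{belong to }D_{N-1},
\end{equation}
at the formul\ae\ built with $\otimes,\oplus,\oplus,\with,\oc$ respectively. Indeed, apply the corresponding rule to the witnesses. The coordinate of such a vector at a point $b$ is $0$, or a product of coordinates of $x$ and $x'$ at points $a$ with $\sz a<\sz b$. For these points, $N-2-\sz a\geq N-1-\sz b$.

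We now use an induction on $B$. For $B=X$, the claim holds by definition. For $B=X^\bot$, take names $c{:}X$ and $c'{:}X^\bot$. An axiom followed by two copies has value $\pr{g_c}{g_{c'}}$, which is therefore in $P$. So $G(X^\bot)\subseteq\T(X)$, and we take polars.

For an immediate subformula $C$ of $B$, the induction hypothesis gives both
\[
\T(C)\subseteq D_{N-2}(C)\qquad\text{and}\qquad G(C)\subseteq\T(C^\bot),
\]
the first by Lem.~\ref{lem:tests}(1) and the second by taking polars.

If $B$ is positive, the generators of $\T(B)$ lie in $D_{N-1}(B)$, by~\eqref{eq:constr} or by the rule $1$. Hence they lie in $G(B)^\bullet$. This set is a candidate, so it contains $\T(B)$.

If $B$ is negative, it is enough to show $\T(B)\subseteq D_{N-1}(B)$. For $\top$, use zero. For $\bot$, use $\T(\bot)=P$ and the rule $\bot$. For $C\with C'$, use $\T(B)=\T(C)\times\T(C')$ and~\eqref{eq:constr}. For $C\parr C'$ and $\wn C$, the vectors $g\otimes g'$ and $g^\oc$ built from tests are generators of $\T(B^\bot)$, so items 2 and 3 of Lem.~\ref{lem:tests} apply.\qed
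\end{proof}

\begin{proof}[Theorem~\ref{th:main}]
The conditions are necessary by Prop.~\ref{prop:sound}. Conversely, let $x$ be total modulo every $p^n$, and fix $N\geq3$. Consider the numbers $|x_a-\sem\sigma_a|$, where $\sz a<N$ and $\sigma$ is a derivation of $\vdash\emptyset;A$ of height $\leq N$. There are finitely many of them, so in Section~\ref{sec:focus} we may choose $t$ larger than all of them.

The modulus $t^N$ is a power of $p$ and $0\in P$, so the reduction of $x$ lies in $\T(A)$. By Lem.~\ref{lem:adequacy} and~\ref{lem:tests}, it lies in $D_{N-2}(A)$. Let $\pi$ be a witness, and put $\sigma=(\pi\setminus\Theta_0)\trunc N$. All the $z_{c,a}$ are divisible by $t$. Hence, for $\sz a<N-2$,
\[
x_a\equiv\val(\pi)_a\equiv\sem\sigma_a\pmod t,
\]
and the choice of $t$ forces $x_a=\sem\sigma_a$.

As $N$ is arbitrary, Prop.~\ref{prop:term} shows that $x$ interprets a derivation, hence a partial proof. Under the hypotheses of item 2, this derivation does not use zero, by Prop.~\ref{prop:zero}. So it is a proof.\qed
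\end{proof}

\subsection{The boolean lambda-calculus at all types}

Simple types are built from $\bool$ with $C\Rightarrow C'=\wn C^\bot\parr C'$. \vip{Terms} are those of the calculus of~\cite{tasson} without sums: simply typed $\lambda$-terms with $\true$, $\false$ and a conditional. \vip{Partial terms} may also use a constant $\Omega:\bool$, interpreted by $0$; they form finitary PCF. The conditional and $\Omega$ extend to all types by $\eta$-expansion, and
\[
\sem{\mathtt{if}\ L\ \mathtt{then}\ M\ \mathtt{else}\ M'}=\sem L_\true\sem M+\sem L_\false\sem{M'}.
\]

\begin{corollary}[Sequentiality]\label{cor:lambda}
Let $p$ be a prime, $A$ a simple type and $x\in\ev\Z A$. Then $x$ interprets a closed partial term iff it is total modulo every $p^n$. It interprets a closed term iff it is moreover algebraically total.
\end{corollary}
\begin{proof}
The usual translation sends terms to proofs and partial terms to partial proofs. For the converse, we translate a reduced derivation of $\vdash\emptyset;A$ into a partial term, using $\Omega$ only for zero.

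The formul\ae\ that appear are the \emph{outputs} $1,C,\oc C$ and the \emph{inputs} $\bot,C^\bot,\wn C^\bot$, where $C$ is a simple type. Variables have formul\ae\ $C^\bot$. By induction, the conclusion of a reduced derivation other than zero has exactly one output. The same then holds for the zero premises of $\oc$ and $\with$.

Attach a $\lambda$-variable of type $C$ to each variable of formula $C^\bot$ and to each input $C^\bot$ or $\wn C^\bot$. Let $\eta$ be an environment over $\Field$. Substitute $\eta(y)$ for $\xi_y$, and pair the inputs $C^\bot$, $\wn C^\bot$ and $\bot$ with $\eta(y)$, $\eta(y)^\oc$ and $1$ respectively. A subderivation $\pi$ with output $O$ thus gives a function $f_\pi$ from environments to $\ev\Field O$.

A \emph{leaf} is the null function, or the constant $1$ if $O=1$, or $\sem M$ if $O=C$, or $\sem M^\oc$ if $O=\oc C$, for a partial term $M:C$. \emph{Trees} are generated from leaves by $(f,f')\mapsto\sem L_\true f+\sem L_\false f'$, with $L:\bool$. They are closed under substitution of partial terms for variables. A tree with output $C$ is the interpretation of a partial term.

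We check by induction that $f_\pi$ is a tree. The rules zero, $1$ and $\oc$ give leaves. The rules $\bot$ and $\wn$ change nothing, and a copy identifies two variables. The rule $\oplus_i$ replaces the leaves $1$ by $\true$ or $\false$. The rule $\with$ is a conditional on a variable, and the rule $\parr$ is an abstraction. Finally, let $\otimes$ introduce $\oc C\otimes C'^\bot$, with variable $y$, from $\rho$ and $\sigma$. The output of $\rho$ is $\oc C$. Replacing each leaf $\sem M^\oc$ of $f_\rho$ by $\sem{(y)M}$ gives a partial term of type $C'$. Substituting it in $f_\sigma$, for the variable of the input $C'^\bot$, gives $f_\pi$.\qed
\end{proof}

\begin{example}[Gustave function]
The following vector of type $\bool^3\Rightarrow\bool$ is considered in~\cite{tasson}:
\[
(x,y,z)\mapsto(x_\true y_\false+y_\true z_\false+z_\true x_\false,\ x_\true y_\true z_\true+x_\false y_\false z_\false).
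\]
It has coefficients in $\N$ and is algebraically total. A non-constant first order partial term starts by testing one argument, which then appears in every monomial. No argument does so here. Hence this vector is rejected by some set of residues modulo a power of $2$.
\end{example}

\subsection{Limits of the result}

\subsubsection{Prime moduli are not enough.}
Let $F(x)=(x_\true+x_\true x_\false,\ x_\false-x_\true x_\false)$, of type $\bool\Rightarrow\bool$. It has a negative coefficient, so it interprets no partial proof. It is accepted by a focus iff it preserves $\T(\bool)$. It preserves the line $x_\true+x_\false=1$, so it is algebraically total.

Let $p$ be any prime and $0\in P\subseteq\Z/p$. If $P=\{0\}$ or $P=\Z/p$, then $\T(\bool)$ is the whole plane (Ex.~\ref{ex:basic}). Otherwise, when $\alpha\beta\neq0$, the Cauchy--Davenport inequality gives
\[
\sharp(\alpha P+\beta P)\geq\min(p,\,2\sharp P-1)>\sharp P.
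\]
Then $\T(\bool)$ is contained in the two axes, where $F$ is the identity. So $F$ is total modulo every prime.

\subsubsection{Barycentres cannot be added.}
Take $\Field=\Q$, and let $\lambda$ be a linear form on $\Q[\tau]$ with $\lambda(1)=1$. Applying $\lambda$ to the coordinates of $(1-\tau,\tau)^\oc$ gives a vector $x_\lambda\in\ev\Q{\oc\bool}$, which determines $\lambda$. By Lagrange interpolation, on each finite part of the web $x_\lambda$ agrees with a barycentre of vectors $(1-r,r)^\oc$, that is, with a barycentric proof. The vectors of $\ev\Q{\wn\bool^\bot}$ have finite support. So $x_\lambda$ is accepted by every focus in $\Q$ that accepts the barycentric proofs, and in particular by $\{1\}$. There are uncountably many $x_\lambda$ and countably many barycentric proofs. Thus the question of~\cite{tasson} has a negative answer for barycentric LL over $\Q$, and varying the focus in $\Q$ does not help.

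\subsubsection{Additive units.}
The formula $A=(X\otimes\top)\oplus(X^\bot\parr0)$ is not provable, and its web is empty. If $0\in P$, the only candidate on an empty web is $\{0\}$. Otherwise the candidates are $\{0\}$ and $\emptyset$, each being the polar of the other. The two summands of $A$ are dual, so in both cases one of them has a total vector, and $0\in\T(A)$. The restriction in Th.~\ref{th:main}(2) is therefore needed, whichever foci are used.

\section*{Conclusion}

The pairing of finiteness spaces is enough to recognise the proofs of linear logic, exponentials included. First, its residues detect sequentiality, which algebraic totality does not see. Second, the finiteness of its sums ensures termination. Finally, the value $1$ excludes partiality. Algebraic totality is thus complete among partial proofs, and partial proofs are defined by congruences.

The criterion does not mention the rules of the calculus. However, the focus that rejects a given vector is built from finitely many derivations, and its modulus is very large. We do not know whether a family of foci with a simple arithmetical description would be enough. We have not treated quantifiers or fixed points.

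\end{document}
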